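# Tight thresholds for envy-free division among groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

There are $n$ agents, split into $g\ge2$ groups $G_1,\dots,G_g$ of sizes $n_1\ge\dots\ge n_g\ge1$, and $m\ge1$ items. Utilities are additive. A partition $(M_1,\dots,M_g)$ of the items is *envy-free* (EF) if $u_i(M_a)\ge u_i(M_b)$ for all groups $a,b$ and all $i\in G_a$. We use the model of Manurangsi and Suksompong [1].

**Assumption (A).** The utilities $u_i(j)$ are independent, and $u_i(j)$ has law $\mathcal D_j$. Each $\mathcal D_j$ is non-atomic, is supported in $[0,1]$, and has variance at least $\sigma^2$, where $\sigma>0$ is fixed.

"With high probability" (whp) means with probability tending to $1$ as $n\to\infty$. The number of groups, their sizes and the distributions may vary with $n$. Logarithms are natural.

### Previous results

For groups of a common, sufficiently large size, the main theorem of [1] gives an EF allocation whp when $m\ge Cn\log n$. For $m<n$, an EF allocation exists with probability at most $g^{m-n}$ [1, Theorem 3]. The bound $Cn\log n$ is also proved in [1] for two large unequal groups with symmetric distributions, and general sizes are left open. To my knowledge, these remain the best bounds for this model. They are the ones quoted in the recent paper [5].

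More is known for singleton groups. Dickerson et al. [2] proved the bound $O(n\log n)$. For i.i.d. utilities with a density bounded above and below, $O(n\log n/\log\log n)$ items suffice [4], and this is tight [3]. For groups, worst-case discrepancy methods [6, 7] give fairness up to several items, rather than exact envy-freeness.

The case of two equal groups is a close relative of the binary perceptron, where linear bounds are known for centered entries [8, 9].

### New results

Define
$$
\Phi=\max_{2\le s\le g} n_s\log\frac{s\,n_1}{n_2},
\qquad
m^*=g\log n+\frac{g\,\Phi}{\log g}.
$$

**Theorem 1 (all group sizes).** There are $C,c>0$, depending only on $\sigma$, such that the following hold.

* (a) Under (A), if $m\ge Cm^*$, then an EF allocation exists whp.
* (b) Under (A), if $m\le c\,g\Phi/\log g$, then whp none exists.
* (c) There is a fixed sequence $\mathcal D_1,\mathcal D_2,\dots$, satisfying (A) with $\sigma=1/4$, for which whp none exists whenever $m\le c\,m^*$.

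Taking $s=2$ and $s=g$ gives $\Phi\ge\max\{n_2\log2,\log(n/n_2)\}\ge\frac12\log n$. Theorem 1 therefore has these consequences.

* **Equal groups.** Here $m^*=\Theta(n+g\log g)$. The logarithmic gap in [1] disappears as soon as each group has at least $\log g$ members.
* **A fixed number of groups.** The threshold is $\Theta(n_2\log(2n_1/n_2))$ for all distributions satisfying (A). This can be far below $n$.
* **The bound $O(n\log n)$ fails for unequal groups.** With two groups of size $n/3$ and $n/3$ singletons, the threshold is $\Theta(n^2/\log n)$ for all distributions satisfying (A).

For many equal groups, we also determine the leading constant.

**Theorem 2 (sharp threshold).** Assume (A), with every variance equal to $\sigma^2$. Let all groups have size $k$, where $g\to\infty$ and $k/\log g\to\infty$. For every fixed $\varepsilon>0$, an EF allocation exists whp if $m\ge(1+\varepsilon)n$.

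By [1, Theorem 3], whp none exists if $m<n$. The threshold is therefore $(1+o(1))n$.

Finally, we extend the singleton bound of [4] to every common group size.

**Theorem 3 (bounded densities).** Suppose all $\mathcal D_j$ equal one distribution whose density on $[0,1]$ lies between constants $\alpha>0$ and $\beta$. For $g\ge3$ equal groups, an EF allocation exists whp if
$$m\ge C(\alpha,\beta)\left(n+\frac{g\log g}{\log\log g}\right).$$

Both terms are necessary. The first is necessary by [1]. For the second, [3] shows that $g$ individuals whp have no EF allocation when $g\to\infty$, $m\equiv\lfloor g/2\rfloor\pmod g$ and $m\le c\,g\log g/\log\log g$. Apply this to one representative of each group.

In all three theorems, the allocation is found by a deterministic polynomial-time algorithm that is given the item means.

### Method

The algorithm is round-robin in which each group picks on behalf of a changing committee. An opening phase satisfies most agents. In geometrically shorter repair stages, each committee consists of the members who are still in danger. Committees shrink fast enough that their members' gains grow from stage to stage.

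Concentrating shrinking stages on the worst constraints is an idea of Kim and Roche [8]. We also give large groups extra items, which is similar in spirit to the "gifting" in [7]. The lower bounds extend the first-moment argument of [1].

## 2. Round-robin with committees

Write $L=\log g$. Let $\mu_j$ be the mean of $\mathcal D_j$, and note that $\mu_j\ge\sigma^2$. Put
$$\xi_{ij}=u_i(j)-\mu_j,\qquad \varphi(\lambda)=\max_j\mathbb E e^{\lambda\xi_{ij}}.$$
Constants may depend on $\sigma$. We use the following standard facts.

* **Bounded differences [12].** If $Z$ is a function of $k$ independent inputs, and changing one input changes $Z$ by at most $d$, then $\mathbb Ee^{\lambda(Z-\mathbb EZ)}\le e^{\lambda^2kd^2/8}$. The case $k=1$ is Hoeffding's lemma. It gives $\varphi(\lambda)\le e^{\lambda^2/8}$.
* **Harris's inequality [12].** A nondecreasing and a nonincreasing function of independent variables have nonpositive covariance.
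* **Negative association [11].** If $(z_i)$ is a uniformly random ordering of a fixed multiset and $\lambda_i\ge0$, then $\mathbb E\prod_i e^{-\lambda_iz_i}\le\prod_i\mathbb Ee^{-\lambda_iz_i}$.
* **Kolmogorov's converse inequality [10, Lemma 8.1].** For every $\eta>0$ there are $K,\kappa>0$ with the following property. If $Z$ is a sum of independent centered variables bounded by $1$ in absolute value, $\operatorname{Var}Z=v^2$, and $K\le x\le\kappa v$, then $\Pr[Z>xv]\ge e^{-(1+\eta)x^2/2}$.

### The gain from a choice

Let $\Gamma(h,k)\ge0$ be the infimum of
$$\mathbb E\max_{j\le h}\frac1k\sum_{i\le k}\xi_{ij}$$
over all distributions satisfying (A).

**Lemma 4.** There is $c_0>0$ such that $\Gamma(h,k)\ge c_0\min\{1,\sqrt{(\log h)/k}\}$ for all $h\ge2$ and $k\ge1$. If $h\to\infty$ and $k/\log h\to\infty$, then $\Gamma(h,k)\ge(1-o(1))\,\sigma\sqrt{2(\log h)/k}$.

*Proof.* Let $Z_j=\sum_{i\le k}\xi_{ij}$, and fix $\eta\in(0,1)$. Suppose that $K\le x\le\kappa\sigma\sqrt k$ and $(1+\eta)x^2/2\le(1-\eta)\log h$. Each $Z_j$ then exceeds $x\sigma\sqrt k$ with probability at least $h^{\eta-1}$. The negative part of $\max_jZ_j$ has mean at most $\mathbb E|Z_1|\le\sqrt k/2$. Hence
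$$\mathbb E\max_jZ_j\ge(1-e^{-h^\eta})\,x\sigma\sqrt k-\sqrt k/2.$$
The second claim follows by taking $x^2=2\frac{1-\eta}{1+\eta}\log h$ with $\eta$ arbitrarily small.

For the first claim, take $\eta=1/2$ and $x=\min\{\sqrt{(2/3)\log h},\kappa\sigma\sqrt k\}$. It suffices to show that $\mathbb E\max_j Z_j=\Omega(x\sqrt k)$. If $x\ge\max\{K,2/\sigma\}$, this follows from the display.

Otherwise $x$ is bounded. The variable $Z_1-Z_2$ has variance $V\ge2\sigma^2k$ and fourth moment at most $V+3V^2$. Hölder's inequality gives
$$\mathbb E\max_jZ_j\ge\tfrac12\mathbb E|Z_1-Z_2|\ge\frac{V^{3/2}}{2\sqrt{V+3V^2}}=\Omega(\sqrt k).\qquad\square$$

### One round

A *round* uses a block of $g$ items, an order of the groups, and committees $W_a\subseteq G_a$. In its turn, group $a$ takes the remaining item $j_a$ with the highest score $|W_a|^{-1}\sum_{i\in W_a}\xi_{ij}$. An empty committee gives every item score $0$. Ties go to the smallest index.

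Suppose group $a$ chooses among $h$ items. Define the *gain* of $i\in G_a$ to be $\gamma_i=\Gamma(h,|W_a|)$ if $i\in W_a$, and $\gamma_i=0$ otherwise.

**Lemma 5.** Fix the block, order and committees. For $T\subseteq G_a$, numbers $\lambda_i\ge0$, and groups $b(i)\ne a$,
$$
\mathbb E\exp\sum_{i\in T}\lambda_i(\gamma_i-\xi_{ij_a})\le\exp\sum_{i\in T}\frac{\lambda_i^2}4,
\qquad
\mathbb E\exp\sum_{i\in T}\lambda_i\xi_{ij_{b(i)}}\le\prod_{i\in T}\varphi(\lambda_i).
$$
The second bound holds for any score that is nondecreasing in the group's utilities for the item.

*Proof.* Condition on all utilities outside $G_a$. This fixes the set of items available to $a$, and makes the outcome of the round a function of $j_a$.

For the first bound, the case $W_a=\emptyset$ is Hoeffding's lemma. Otherwise, condition also on the multiset $\{\xi_{ij}:i\in W_a\}$ for each available $j$. This determines $j_a$ and its score $Z$. The committee's entries for $j_a$ are a uniformly random ordering of their multiset, which has mean $Z$ and lies in an interval of length $1$. The other members' entries remain independent and centered.

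Put $\lambda=\sum_{i\in T\cap W_a}\lambda_i$. By negative association and Hoeffding's lemma, the conditional expectation is at most
$$\exp\Big(\lambda\big(\Gamma(h,|W_a|)-Z\big)+\sum_{i\in T}\lambda_i^2/8\Big).$$
We have $\mathbb EZ\ge\Gamma(h,|W_a|)$. Changing all utilities of one committee member changes $Z$ by at most $1/|W_a|$. Therefore
$$\mathbb Ee^{\lambda(\mathbb EZ-Z)}\le e^{\lambda^2/(8|W_a|)}\le e^{\sum_{i\in T}\lambda_i^2/8},$$
which proves the first bound.

For the second bound, fix an available item $j$. On the event $\{j_a=j\}$, the items $j_{b(i)}$ are fixed items different from $j$. Let $F_j$ be the exponential evaluated at these fixed items. Given the entries for $j$, the indicator of $\{j_a=j\}$ is nonincreasing in the remaining entries. The function $F_j$ is nondecreasing in them and does not involve item $j$. Harris's inequality gives
$$\mathbb E[F_j\mathbf 1_{j_a=j}]\le\Pr[j_a=j]\prod_{i\in T}\varphi(\lambda_i).$$
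Sum over $j$. $\square$

### Many rounds

Our blocks are disjoint, and blocks and orders are fixed in advance. Committees depend only on items allocated earlier. Thus Lemma 5 applies conditionally in every round.

For a fixed set $I$ of rounds, $i\in G_a$ and $b\ne a$, put
$$X_i=\sum_I(\gamma_i-\xi_{ij_a}),\qquad Y_{ib}=\sum_I\xi_{ij_b},\qquad N_{ib}=X_i+Y_{ib}.$$
We call $N_{ib}$ the *noise*. The *centered margin* $\sum_I(\xi_{ij_a}-\xi_{ij_b})$ equals the total gain of $i$ minus $N_{ib}$. Iterating Lemma 5 gives
$$
\mathbb Ee^{\sum\lambda_iX_i}\le e^{|I|\sum\lambda_i^2/4},
\qquad
\mathbb Ee^{\sum\lambda_iY_{ib(i)}}\le\prod\varphi(\lambda_i)^{|I|}.
\tag{1}
$$
By Cauchy–Schwarz, for any $V\ge|I|$,
$$\mathbb Ee^{\sum\lambda_iN_{ib(i)}}\le e^{V\sum\lambda_i^2}.\tag{2}$$

Unless stated otherwise, the order alternates between $1,\dots,g$ and its reverse. In one of any two consecutive rounds, a given group then chooses among at least $\max\{2,\sqrt g\}$ items. By Lemma 4, an agent who sits on a committee of size at most $y$ for $q\ge2$ consecutive rounds has total gain at least
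$$c_1q\min\{1,\sqrt{L/y}\},\qquad c_1=c_0/5.\tag{3}$$

We always form blocks by sorting the items concerned by mean and cutting the list into consecutive pieces. Each group receives one item per block. Consequently,
$$\text{the total means of any two groups' block items differ by at most }1.\tag{4}$$

### Thin families

Call events $(E_i)_{i\in G_a}$ *$p$-thin* if $\Pr[\bigcap_{i\in T}E_i]\le p^{|T|}$ for every $T\subseteq G_a$. We need three properties.

**(T1)** If $y\ge en_ap$, then more than $y$ of the events occur with probability at most $(en_ap/y)^y$. This is a union bound over sets of size $\lfloor y\rfloor+1$.

**(T2)** If $(E_i)$ and $(E_i')$ are $p$-thin with $p\le1$, then $(E_i\cup E'_i)$ is $2\sqrt p$-thin. Indeed, in each of the $2^{|T|}$ ways to split $T$ between the families, one part has size at least $|T|/2$.

**(T3)** If variables $N_{ib}$ satisfy (2) and $x_b\ge0$, then the events $\{\exists b\ne a:N_{ib}\ge x_b\}$ are $p$-thin with $p=\sum_{b\ne a}e^{-x_b^2/(4V)}$. To see this, fix the witnesses $b(i)$, apply Markov's inequality with $\lambda_i=x_{b(i)}/(2V)$, and sum over the choices of witnesses.

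## 3. The repair lemma

Let $A=\max\{6,(404/c_1)^2\}$. Consider a real number $R$, an integer $r\ge AR$, and numbers $\ell_a$ satisfying $\log\max\{a,2\}\le\ell_a\le R$. Note that $\sum_ae^{-2\ell_a}<1$. Define
$$
k_a=\frac{RL}{\ell_a},\qquad w_a=\sqrt{r\ell_a},\qquad
\tau_{ab}=100(w_a+w_b),\qquad \Lambda_a=\ell_a^{7/8}R^{1/8}.
$$

**Lemma 6.** Let $H_{ib}$, for $i\in G_a$ and $b\ne a$, be random initial margins that are independent of the utilities in $r$ given blocks. Suppose that for some $\theta\in(0,300]$ and every $a$:

1. $\theta\ell_a\ge8+2\max\{0,\log(n_a/k_a)\}$.
2. For every $x\ge0$, the events $\{\exists b\ne a:H_{ib}<\tau_{ab}-xw_a\}$, $i\in G_a$, are $e^{-\theta\ell_a(1+x)}$-thin.

Then the blocks can be allocated in $r$ rounds so that every $H_{ib}$, plus the corresponding centered margin from these rounds, is at least $2$, except with probability at most
$$12\sum_an_ae^{-\theta\Lambda_a/10}.$$

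*Proof.* **The algorithm.** Put $t_a=\lfloor\log_{256}(R/\ell_a)\rfloor$ and $t^*=\max_at_a$. Then $r8^{-t^*}\ge A\log2\ge4$. Split the rounds into stages $0,\dots,t^*$. Stage $t\ge1$ has $\lfloor r8^{-t}\rfloor$ rounds, and stage $0$ has the rest. Every stage $t$ thus has between $r8^{-t}/2$ and $r8^{-t}$ rounds.

For $0\le t\le t^*+1$, let $H^t_{ib}$ be $H_{ib}$ plus the centered margin from the stages before $t$. Set
$$W_a^t=\{i\in G_a:\ H^t_{ib}<2^{-t}\tau_{ab}\text{ for some }b\ne a\}.$$
In stage $t$, group $a$ uses the committee $W_a^t$. Since $2^{-t^*-1}\tau_{ab}\ge100\sqrt{r4^{-t^*}\log2}\ge2$, it suffices to show that every $W_a^{t^*+1}$ is empty.

**Exceptional agents.** Fix $a$. For $0\le t\le t^*+1$, define three subsets of $G_a$. An agent $i$ belongs to the indicated set if the condition holds for some $b\ne a$.

* $P^t$: $\ H_{ib}<\tau_{ab}-(2^t-1)w_a$.
* $Q^t$: the noise $N_{ib}$ of stage $t-1$ is at least $2^{-t}\tau_{ab}$.
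* $S^t$: the noise $N_{ib}$ of stages $0,\dots,t-1$ together is at least $\tau_{ab}/2+100\cdot2^tw_a$.

Here $Q^0=S^0=\emptyset$. Membership in each of these sets is $p_t$-thin, where $p_t=e^{-\theta\ell_a2^t}$. For $P^t$, this is hypothesis 2. For $Q^t$ and $S^t$, apply (T3) with $V=r8^{1-t}$ and $V=r$, respectively. In both cases, $x_b^2/(4V)\ge300\cdot2^t\ell_a+2\ell_b$.

Call group $a$ *good* if each of the three sets has size at most $y_t=k_a256^{-t}/3$ for $t\le t_a$, and is empty for $t>t_a$.

**A good group ends with an empty committee.** We have $W_a^0=P^0$. Since gains are nonnegative,
$$W_a^t\setminus W_a^{t-1}\subseteq Q^t\qquad(t\ge1).\tag{5}$$
Suppose that $1\le t\le t_a+1$ and $|W_a^{t-1}|\le k_a256^{1-t}$. We have $256^{t-1}\ell_a/R\le1$. By (3), each $i\in W_a^{t-1}$ gains in stage $t-1$ at least
$$
c_1\cdot\frac{r8^{1-t}}2\cdot16^{t-1}\sqrt{\ell_a/R}
\ \ge\ \frac{c_1\sqrt A}{4}\,2^tw_a\ \ge\ 101\cdot2^tw_a .
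$$
If such an agent lies outside $P^t\cup S^t$, then for every $b\ne a$,
$$
H^t_{ib}\ge(\tau_{ab}-2^tw_a)+101\cdot2^tw_a-(\tau_{ab}/2+100\cdot2^tw_a)=\tau_{ab}/2.
$$
Hence $i\notin W_a^t$. Together with (5), this gives $W_a^t\subseteq P^t\cup Q^t\cup S^t$.

For a good group, induction now shows that $|W_a^t|\le k_a256^{-t}$ for $t\le t_a$, and that $W_a^{t_a+1}=\emptyset$. By (5), all later committees are empty too.

**The probability of being good.** Let $t\le t_a$. Hypothesis 1 and the inequality $\log(3e\cdot256^t)\le4\cdot2^t$ give
$$en_ap_t/y_t\le e^{-\theta\ell_a2^t/2}.$$
Put $z=256^{-t}R/\ell_a\ge256^{t_a-t}$. Then $y_t=Lz/3\ge z/5$, and
$$\ell_a2^tz=\Lambda_az^{7/8}\ge\Lambda_a(t_a-t+1).$$
By (T1), a given one of the three sets is too large with probability at most $e^{-\theta\Lambda_a(t_a-t+1)/10}$. Since $\theta\Lambda_a\ge\theta\ell_a\ge8$, these bounds sum over $t\le t_a$ to at most $2e^{-\theta\Lambda_a/10}$.

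For $t>t_a$, a given set is nonempty with probability at most $n_ap_t$. Since $\ell_a2^{t_a+1}\ge\Lambda_a$, these bounds sum to at most $2n_ae^{-\theta\Lambda_a}$. Summing over the three sets and all groups proves the lemma. $\square$

## 4. Proof of Theorem 1(a)

**Parameters.** Let $D_0=2400/\sigma^2$ and $D=2D_0+200$. Choose $B\ge A$ with $\sqrt B\ge\max\{2D/c_1,D/\sigma^2\}$. Suppose that $m\ge12Bm^*$. Set $r=\lfloor m/(3g)\rfloor$ and $R=r/B$. Then $R\ge2\log n+2\Phi/L$. Define
$$\ell_a=\min\{R,RL/n_a\}\quad(a\ge2),\qquad\ell_1=\ell_2,$$
and use the notation of Section 3.

By the definition of $\Phi$, we have $\ell_a\ge\log(an_1/n_2)$ for $a\ge2$. Also, $k_a\ge n_a$ for $a\ge2$, and $k_1\ge n_2$. Hence $n_a\le k_ae^{\ell_a}$ for all $a$, and hypothesis 1 of Lemma 6 holds with $\theta=300$. Moreover,
$$w_1=w_2\le\dots\le w_g\le r/\sqrt B.$$

Form $2r$ blocks from any $2rg$ items. The set $F$ of remaining items satisfies $rg\le|F|\le2rg$.

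**Step 1: extra items for large groups.** Give group $a$ an initial load $d_a$, where $d_1=0$ and $d_a=Dw_a$ for $a\ge2$. Assign the items of $F$ one at a time. Each item $j$ goes to a group of least current load and increases that load by $\mu_j$. Let $F_a$ be the set assigned to $a$. These sets are deterministic.

The final loads differ by at most $1$. To see this, consider a group of maximum final load. If it received an item, it had minimum load just before its last item. Otherwise its load is $d_a\le\sigma^2r\le\frac1g\sum_{j\in F}\mu_j$. This is at most the average load, so all loads are equal.

The average load is at most $3r$. It follows that $|F_a|\le4r/\sigma^2$ for all $a$.

**Step 2: opening.** Run $r$ rounds with $W_a=G_a$. By (3), each member of a group $a\ge2$ gains at least
$$c_1r\sqrt{\ell_a/R}=c_1\sqrt B\,w_a\ge2Dw_a.$$
Members of group $1$ have nonnegative gain. For $i\in G_a$, define
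$$
H_{ib}=d_b-d_a+\sum_{j\in F_a}\xi_{ij}-\sum_{j\in F_b}\xi_{ij}+(\text{centered margin from the opening}).
$$
Write this as $H_{ib}=d_b-d_a+(\text{gain of }i)-N'_{ib}$. The noise $N'_{ib}$ is the opening noise plus at most $8r/\sigma^2$ further independent centered terms. By Hoeffding's lemma, it satisfies (2) with $V=2r/\sigma^2$.

The quantity $d_b-d_a+(\text{gain of }i)$ is at least $D(w_a+w_b)$ if $a,b\ge2$. It is at least $Dw_b$ if $a=1$, and at least $Dw_a$ if $b=1$. Since $w_1$ is the smallest of the $w$'s, in every case it is at least
$$\tfrac D2(w_a+w_b)=\tau_{ab}+D_0(w_a+w_b).$$
Thus $H_{ib}<\tau_{ab}-xw_a$ forces $N'_{ib}\ge x_b:=D_0w_b+(D_0+x)w_a$. We have
$$\frac{x_b^2}{4V}\ge300\big(\ell_b+(1+x)\ell_a\big).$$
So (T3) verifies hypothesis 2 of Lemma 6.

**Step 3: repair.** Apply Lemma 6 to the other $r$ blocks. By (4) and the balance of the loads,
$$\sum_{j\in M_a}\mu_j-\sum_{j\in M_b}\mu_j\ge d_b-d_a-2.$$
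The conclusion of the lemma therefore implies that the allocation is EF.

It remains to bound the failure probability. Put $v=(R/\ell_a)^{1/8}\ge1$, so that $\Lambda_a=\ell_av$. Since $L\le R$, we have $k_a\le\ell_av^{16}$. Using $\log v\le v/e$ and $\ell_a\ge\log2$, we obtain
$$\log n_a\le\ell_a+\log\ell_a+16\log v\le11\Lambda_a.$$
The failure probability is thus at most
$$12\sum_ae^{-19\Lambda_a}\le12e^{-17\min_a\Lambda_a}.$$
This tends to $0$, because $\Lambda_a\ge\frac12R^{1/8}$ and $R\ge\log n$. $\square$

## 5. Proof of Theorem 2

Let
$$s=\lfloor m/g\rfloor,\qquad U=\sigma\sqrt{2sL},\qquad\delta=\frac{\sqrt{1+\varepsilon}-1}4.$$
Choose a large integer $q$ and a small $\eta>0$, both constant, such that
$$(1-1/q)(1-\eta)(1+4\delta)>1+3\delta,\qquad200\sqrt\eta\le\delta\sigma.$$
Form $s$ blocks, and give the fewer than $g$ leftover items to distinct groups. By (4), the allocation is EF if every centered margin from the blocks is at least $2$.

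Reserve $r=\lfloor\eta s\rfloor$ blocks for Lemma 6, with $R=r/A$ and $\ell_a=L$ for all $a$. Then $k_a=R=\Omega(k)$, so $R\ge L$ for large $n$. Also, $\tau_{ab}\le\delta U$, and $w_a\ge\nu U$ for a constant $\nu>0$.

**Opening.** Allocate the other $s-r$ blocks with $W_a=G_a$. Split the groups into $q$ classes of size at least $\lfloor g/q\rfloor$, and let the classes take turns at picking last. Each group then chooses among at least $\lfloor g/q\rfloor$ items in at least $(1-1/q)(s-r)-1$ rounds.

We have $s/k\ge1+\varepsilon-o(1)$. By Lemma 4, for large $n$ every agent's gain is at least
$$(1-o(1))(1-1/q)(1-\eta)\,s\sigma\sqrt{2L/k}\ \ge\ (1+3\delta)U.$$
Let $H_{ib}$ be the centered margin from the opening. If $H_{ib}<\tau_{ab}-xw_a$, then
$$X_i\ge(\delta+\nu x/2)U\quad\text{or}\quad Y_{ib}\ge(1+\delta+\nu x/2)U.$$

By (1) and Markov's inequality, the events of the first kind are $p$-thin with
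$$p=\exp\big(-(\delta+\nu x/2)^2U^2/s\big)=\exp\big(-2\sigma^2(\delta+\nu x/2)^2L\big).$$

For the second kind, take $\lambda=U/(\sigma^2s)=o(1)$. All variances equal $\sigma^2$ and $|\xi_{ij}|\le1$, so expanding the exponential gives $\varphi(\lambda)\le\exp(\sigma^2(e^\lambda-1-\lambda))$. Hence $\varphi(\lambda)^{s-r}\le e^{(1+o(1))L}$, while $\lambda U=2L$. Apply (1) and Markov's inequality, and sum over the witnesses $b(i)$. The events that the second alternative holds for some $b$ are then $p'$-thin with
$$p'=g\,e^{(1+o(1))L-(2+2\delta+\nu x)L}=e^{-(2\delta-o(1)+\nu x)L}.$$

For large $n$, both $p$ and $p'$ are at most $e^{-\zeta L(1+x)}$ for all $x\ge0$, where $\zeta\in(0,1)$ is a constant. By (T2), hypothesis 2 of Lemma 6 holds with $\theta=\zeta/3$. Hypothesis 1 holds because $L\to\infty$ and $k/R=O(1)$.

**Repair.** Lemma 6 now gives an EF allocation, except with probability at most
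$$12n\exp\big(-\Omega(L^{7/8}k^{1/8})\big).$$
Since $k/L\to\infty$, the quantity $L^{7/8}k^{1/8}$ grows faster than $L+\log k=\log n$. The probability therefore tends to $0$. $\square$

## 6. Proof of Theorem 3

Let $k$ be the group size and $s=\lfloor m/g\rfloor$. By hypothesis, $s\ge\frac C2(k+L/\log L)$. The density bounds imply (A). By Theorem 1(a), there is $C_1=C_1(\alpha,\beta)$ such that we are done if $s\ge C_1(k+L)$. Assume otherwise, and take $C\ge4C_1$. Then $s\le2C_1L$ and $k\le L$. In particular, $g\to\infty$.

Form $s$ blocks and give the leftover items to distinct groups. Run $s$ rounds in which group $a$ uses the score $\min_{i\in G_a}u_i(j)$. Choose the orders so that each group is among the last $\lceil\sqrt g\rceil$ pickers at most once. This is possible because $s\lceil\sqrt g\rceil\le g$ for large $g$.

Put $\delta=g^{-1/(4k)}/\alpha$. For a given group, each item has score at least $1-\delta$ with probability at least $g^{-1/4}$. The set of items available to a group is independent of that group's utilities in the block. Hence, except with probability $gs\,e^{-g^{1/4}}$, every agent values her own bundle at least $(s-1)(1-\delta)$.

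On this event, $i$ can envy group $b$ only if
$$\sum_{\text{rounds}}\big(1-u_i(j_b)\big)\le y:=2+s\delta.$$
A single utility $u$ satisfies $\mathbb Ee^{-\lambda(1-u)}\le\beta/\lambda$. Apply the second bound of Lemma 5 in each round, with $\lambda=s/y$. The displayed event then has probability at most
$$
\left(\frac{e\beta y}s\right)^s\le\left(\frac{4e\beta}s\right)^s+\left(\frac{2e\beta}\alpha\right)^sg^{-s/(4k)}
\le g^{-C/2+o(1)}+g^{2C_1\log(2e\beta/\alpha)-C/8}.
$$
For large $C$, this is $O(g^{-4})$. A union bound over the at most $ng\le g^3$ pairs $(i,b)$ finishes the proof. $\square$

## 7. Lower bounds

Almost surely all utilities are positive, so every bundle of an EF allocation is nonempty. Fix one representative in each group.

**Lemma 7.** There is $K=K(\sigma)$ with the following property. If $\rho\ge1$ and $m\le g\rho$, then with probability at least $1-e^{-g\rho}$, every bundle of every EF allocation has at most $K\rho$ items.

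*Proof.* The claim is trivial for $g\le K$, so assume $g>K$. At least $g/2$ groups have at most $2\rho$ items. In an EF allocation, their representatives value every bundle at most $2\rho$.

Suppose some bundle has more than $K\rho$ items, where $K\ge4/\sigma^2$. Then there are a set $S$ of $s=\lceil K\rho\rceil$ items and a set $P$ of at least $g/2$ representatives such that
$$\sum_{i\in P}u_i(S)\le2\rho|P|\le\sigma^2s|P|/2.$$
For fixed $P$ and $S$, the left side has mean at least $\sigma^2s|P|$. Hoeffding's inequality bounds the probability of this event by $e^{-\sigma^4sg/4}$.

There are at most $2^g(em/s)^s\le2^gg^s$ choices of $(P,S)$. Take $K\ge16/\sigma^4$ so large that $\log g\le\sigma^4g/8$ for all $g>K$. The total probability is then at most $e^{g-\sigma^4sg/8}\le e^{-g\rho}$. $\square$

### Proof of Theorem 1(b)

Let $\rho=\Phi/(8(K+2)L)$, and suppose $m\le g\rho$. If $\rho<1$, some bundle is empty, so assume $\rho\ge1$. The number of bundles of size at most $K\rho$ is at most
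$$g^{K\rho}\sum_q\binom mq g^{-q}=g^{K\rho}(1+1/g)^m\le e^{(K+2)\rho L}=e^{\Phi/8}.$$

Fix $s\ge2$ and disjoint nonempty bundles $M_1,\dots,M_s$. Let $p_a$ be the probability that an agent likes $M_a$ best among these bundles. This probability is the same for all agents. Ties have probability zero, so $\sum_{a\le s}p_a=1$. There is no envy among the first $s$ groups with probability $\prod_{a\le s}p_a^{n_a}$. By the AM–GM inequality,
$$\prod_{a\le s}p_a^{n_a}\le\Big(\prod_{a\le s}p_a\Big)^{n_s}\le e^{-sn_s\log s}.$$
For $s=2$, maximizing over $p_1$ also gives
$$
p_1^{n_1}p_2^{n_2}\le\Big(1+\frac{n_2}{n_1}\Big)^{-n_1}\Big(\frac{n_2}{n_1+n_2}\Big)^{n_2}\le e^{-n_2\log(2n_1/n_2)}.
$$

Now $\Phi\le\max_sn_s\log s+n_2\log(2n_1/n_2)$, so one of these two terms is at least $\Phi/2$. Hence there is an $s$, depending only on the group sizes, for which the probability is always at most $e^{-s\Phi/4}$.

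By Lemma 7 and a union bound over $(M_1,\dots,M_s)$, an EF allocation exists with probability at most $e^{-g\rho}+e^{-s\Phi/8}$. This tends to $0$, because $g\rho=\Omega(\Phi)$ and $\Phi\ge\frac12\log n$. $\square$

### Proof of Theorem 1(c)

Let $\mathcal D_j$ be the equal mixture of the uniform distributions on
$$[0,4^{-j}]\quad(\text{"low"})\qquad\text{and}\qquad[1-2\cdot4^{-j},\,1-4^{-j}]\quad(\text{"high"}).$$
The two component means differ by at least $1/2$, so the variance is at least $1/16$. By part (b), it suffices to treat $m\le g\rho$, where $\rho=c\log n$ for a small absolute constant $c$.

**Case $n\le g^4$.** Any two disjoint nonempty bundles can be labelled $M,M'$ so that an agent who finds every item of $M'$ high strictly prefers $M'$ to $M$.

* If the sizes differ, let $M'$ be the larger bundle. Its value is at least $|M'|-2/3>|M|$.
* If the sizes agree, let $M$ contain the smallest index $j$ in their union. Then $M$ has value at most $|M|-4^{-j}$, while $M'$ has value at least $|M|-\frac23 4^{-j}$.

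Fix an allocation with nonempty bundles. At least $g/2$ of them have size at most $2\rho$. For each pair of these, consider the event that the representative of the owner of $M$ finds all of $M'$ high. This event causes envy, and for small $c$ its probability is at least $4^{-\rho}\ge g^{-1/2}$.

Different pairs involve disjoint sets of utilities, so these events are independent. The allocation is therefore EF with probability at most $e^{-\Omega(g^{3/2})}$. There are only $g^m=e^{O(g\log^2g)}$ allocations, and $g\to\infty$. Hence whp none is EF.

**Case $n>g^4$.** Here $n_1\ge n^{3/4}$. By Lemma 7, we need only consider allocations with $|M_1|\le K\rho$ and $M_2\ne\emptyset$.

A member of $G_1$ is envious if she finds all of $M_1$ low and one specified item of $M_2$ high, since she then values $M_1$ at most $1/3$ and $M_2$ at least $1/2$. For small $c$, this has probability at least $2^{-K\rho-1}\ge n^{-1/4}/2$, independently across members.

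Each such allocation is therefore EF with probability at most $e^{-\sqrt n/2}$. There are at most $g^m\le\exp(n^{1/4}\log^2n)$ allocations, so whp none is EF. $\square$

## References

1. P. Manurangsi and W. Suksompong. Asymptotic existence of fair divisions for groups. *Mathematical Social Sciences*, 2017. arXiv:1706.08219.
2. J. Dickerson, J. Goldman, J. Karp, A. Procaccia and T. Sandholm. The computational rise and fall of fairness. AAAI 2014.
3. P. Manurangsi and W. Suksompong. When do envy-free allocations exist? *SIAM J. Discrete Math.*, 2020. arXiv:1811.01630.
4. P. Manurangsi and W. Suksompong. Closing gaps in asymptotic fair division. *SIAM J. Discrete Math.*, 2021. arXiv:2004.05563.
5. P. Gölz, A. Igarashi, P. Manurangsi and W. Suksompong. Fair allocation of indivisible goods with variable groups. AAAI 2026. arXiv:2511.06218.
6. P. Manurangsi and W. Suksompong. Almost envy-freeness for groups: improved bounds via discrepancy theory. *Theoretical Computer Science*, 2022.
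7. A. Shekhovtsov, G. Sokolov, M. Cherniavskii and A. Kupavskii. Nearly tight bounds for proportional group fair divisions and one-sided discrepancy. arXiv:2609.03682, 2026.
8. J. H. Kim and J. R. Roche. Covering cubes by random half cubes, with applications to binary neural networks. *J. Computer and System Sciences*, 1998.
9. S. Li, T. Schramm and K. Zhou. Discrepancy algorithms for the binary perceptron. STOC 2025. arXiv:2408.00796.
10. M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
11. K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. *Annals of Statistics*, 1983.
12. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
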